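# A short proof that power decoding reaches the Johnson radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenkilde extended power decoding of Reed–Solomon codes to the Johnson radius by introducing multiplicities. We read a solution of his key equations as a linear functional. The equations then become one list of divisibility conditions, and each part of his theorem follows in a paragraph. The same description gives an elementary proof that the decoder corrects random errors up to a margin, independent of the length, below its nominal radius. This holds for all parameters, finite fields and evaluation points. Failure bounds were previously known only for a few small parameters.

## 1. Statements

### The decoder

Let $\mathbb F=\mathbb F_q$, let $\alpha_1,\dots,\alpha_n\in\mathbb F$ be distinct, and let $1\le k\le n$. Put $\kappa=k-1$. The Reed–Solomon code of dimension $k$ has minimum distance $d=n-\kappa$ and Johnson radius $J=n-\sqrt{n\kappa}$. Column multipliers can be divided out, so we omit them.

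A message $f\in\mathbb F[x]$ with $\deg f\le\kappa$ is received as $r_j=f(\alpha_j)+e_j$. Let $\mathcal E=\{j:e_j\ne0\}$ and $\epsilon=|\mathcal E|$. Let $R$ be the polynomial of degree less than $n$ with $R(\alpha_j)=r_j$, and put
$$G=\prod_{j=1}^n(x-\alpha_j),\qquad \Lambda=\prod_{j\in\mathcal E}(x-\alpha_j),\qquad \Omega=-\Lambda\sum_{j\in\mathcal E}\frac{e_j}{G'(\alpha_j)(x-\alpha_j)} .$$

Fix integers $1\le s\le\ell$. The *key equations* of [1], in unknown polynomials $\lambda_0,\dots,\lambda_{s-1},\psi_1,\dots,\psi_\ell$, are
$$\psi_t-\sum_{i=0}^{\min(t,s-1)}\binom ti R^{t-i}G^i\lambda_i\quad\begin{cases}=0,&1\le t<s,\\ \equiv 0 \pmod{G^s},&s\le t\le \ell.\end{cases}\tag{K}$$
They come with the degree constraints
$$\deg\lambda_i\le N-i,\qquad \deg\psi_t\le N+t\kappa .\tag{D}$$
A *solution of degree $N$* satisfies (K) and (D) and has $\lambda_0$ monic of degree $N$.

The decoder finds a solution of least degree $N$. It outputs $\psi_1/\lambda_0$ if this is a polynomial whose codeword is at distance $N/s$ from $r$, and otherwise outputs nothing. We say that it *succeeds* if it outputs $f$ whichever least solution it picks, and that it *fails* otherwise.

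The Guruswami–Sudan radius [2] and Rosenkilde's radius are
$$\tau=n-\frac{s+1}{2(\ell+1)}\,n-\frac{\ell}{2s}\,\kappa,\qquad \tau_{\rm Pow}=\tau-\frac{\ell}{s(\ell+1)} .$$

### Rosenkilde's theorem

Part (a) below contains the main theorem of [1], its Theorem 3.1. The other parts are the results that turn it into a decoder: Proposition 4.1 and Corollary 4.2, Propositions 5.1 and 5.2, and Section 7.

**Theorem 1.**

* **(a) Key equations.** The polynomials $\lambda_i=\Lambda^{s-i}\Omega^i$ and $\psi_t=\Lambda^sf^t$ satisfy (K) and form a solution of degree $s\epsilon$. Any output of the decoder gives a closest codeword.
* **(b) Radius.** For every integer $N\ge s\tau_{\rm Pow}$, some nonzero tuple satisfies (K) and (D). Moreover $\tau_{\rm Pow}\to J$ as $s\to\infty$ with $s/\ell\to\sqrt{\kappa/n}$.
* **(c) Invariance.** Success depends only on the error $e$.
* **(d) Half the distance.** The decoder succeeds whenever $\epsilon<d/2$.
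* **(e) Cost.** The decoder can be run in $\tilde O(\ell^\omega sn)$ field operations, where $\omega$ is the exponent of matrix multiplication.

In (b), [1] takes $N=s\tau_{\rm Pow}$ and treats this number as an integer.

### Previous work

Power decoding with $s=1$ is due to Schmidt, Sidorenko and Bossert [3], and its formulation with $G$ and $R$ to Nielsen [4]. The proofs of Theorem 1 that I know, in [1] and in the extensions [5, 6], work directly with (K).

Theorem 1 does not say that decoding succeeds anywhere beyond $d/2$. Bounds on the failure probability were given for $(s,\ell)=(1,2)$ in [3], for $(1,3)$ in [4], and for $(2,3)$ in [1]. For the growing parameters needed to approach $J$, the evidence was simulation. The general bound is listed as open in [1, 5, 6], and I know of no later solution.

### What is new

The first contribution is a simpler proof of Theorem 1.

| Part | Proof in [1] | Proof here |
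|---|---|---|
| (b) | Separate counts for two kinds of equation | One dimension count |
| (c) | Rearrangement of a double binomial sum | The substitution $y\mapsto y-f$ |
| (d) | Induction with nested eliminations among the equations | One divisibility and one degree comparison |
| (e) | Hermite–Padé model of size $s+\ell$, with auxiliary moduli | Row reduction of a triangular matrix of size $\ell+1$ |

The identity in (a) was already a short binomial computation, and I claim no real shortening of that computation. The gain comes from doing it once, as a change of coordinates, and working in the new coordinates afterwards.

The second contribution is the missing success guarantee.

**Theorem 2.** Fix $\mathcal E$, and let the values $e_j$, $j\in\mathcal E$, be independent and uniform in $\mathbb F^*$. If $\epsilon\le\tau-\ell h$ for an integer $h\ge1$, then
$$\Pr[\text{failure}]\ \le\ \ell\binom{\epsilon}{h}\left(\frac{\ell^2}{4(q-1)}\right)^{h}\ \le\ \ell\,\frac{(\ell^2/4)^h}{h!}.$$

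For fixed $s,\ell$, the failure probability therefore tends to $0$ as soon as $\tau_{\rm Pow}-\epsilon\to\infty$, uniformly in the code and the field. This contains the asymptotic result for $(2,3)$ in [1, Corollary 5.5], whose underlying bound needs a margin of order $\epsilon/\log q$.

**Corollary 3.** Take $s=\lfloor\ell\sqrt{\kappa/n}\rfloor+1$, with random error values as above.

1. For fixed $0<\delta<1$ and $\ell=\lceil2/\delta\rceil$, the decoder corrects up to $J-\delta n$ errors in $\tilde O_\delta(n)$ operations, with failure probability at most $n^{-\Omega_\delta(n)}$.
2. For any $\ell$, it corrects up to $J-n/\ell-\ell^3$ errors with failure probability at most $\ell\cdot0.68^{\ell^2}$. For $\ell=\lceil n^{1/4}\rceil$, this radius is $J-O(n^{3/4})$.

The only substantial result quoted without proof is fast row reduction, used for running times. I do not reprove the side results of [1]. These include its explicit $(2,3)$ estimate, which has a better exponent of $q$, and its re-encoding and syndrome variants. They also include the cost $\tilde O(\ell^{\omega-1}s^2n)$, obtained there by applying a different solver to the same equations.

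## 2. The change of coordinates

Write $\bar\imath=\min(s,i)$, and similarly $\bar t=\min(s,t)$. Regard $\psi=(\psi_0,\dots,\psi_\ell)\in\mathbb F[x]^{\ell+1}$ as the $\mathbb F[x]$-linear functional $y^t\mapsto\psi_t$ on polynomials $Q(x,y)$ of $y$-degree at most $\ell$. Put
$$\|\psi\|=\max_t(\deg\psi_t-t\kappa),\qquad u_i=\psi\big((y-R)^i\big),$$
and define
$$M=M(r)=\{\psi:\ G^{\bar\imath}\text{ divides }u_i\text{ for }0\le i\le\ell\}.$$

**Lemma 4.** Setting $\psi_0=\lambda_0$ identifies the tuples satisfying (K) with $M$. Under this identification, $\lambda_i=u_i/G^i$, and (D) becomes $\|\psi\|\le N$.

*Proof.* Applying $\psi$ to $y^t=(R+(y-R))^t$ gives
$$\psi_t=\sum_{i\le t}\binom ti R^{t-i}u_i.\tag{1}$$
This system is triangular with unit diagonal. So (K) says exactly that $u_i=G^i\lambda_i$ for $i<s$ and $G^s\mid u_i$ for $i\ge s$. If $\|\psi\|\le N$, then $\deg u_i\le N+i(n-1)$, so the bounds on the $\lambda_i$ in (D) are automatic. ∎

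Thus a solution is a vector $\psi\in M$ with $\psi_0$ monic of degree $\|\psi\|$.

**Lemma 5.** Let $\psi\in M$. If $Q$ has $y$-degree at most $\ell$ and lies in the ideal $(x-\alpha_j,\,y-r_j)^i$, then $(x-\alpha_j)^{\bar\imath}$ divides $\psi(Q)$.

*Proof.* The ideal equals $(x-\alpha_j,\,y-R)^i$. Hence $Q=\sum_a Q_a(x)(y-R)^a$ with $(x-\alpha_j)^{i-a}\mid Q_a$ for $a<i$. Every term of $\psi(Q)=\sum_aQ_au_a$ is then divisible by $(x-\alpha_j)^{\bar\imath}$. ∎

The polynomials $G^{s-\bar\imath}(y-R)^i$ form a basis of the Guruswami–Sudan interpolation module (compare [7]). So $M$ is $G^s$ times the dual of that module. This explains the resemblance noted in [1, Remark 3.3].

## 3. Proof of Theorem 1

**(a)** Partial fractions give $(f-R)/G=\Omega/\Lambda$. Take $\psi(Q)=\Lambda^sQ(x,f)$, so that $\psi_t=\Lambda^sf^t$. Then $u_i=\Lambda^s(f-R)^i$ is a multiple of $(\Lambda(f-R))^{\bar\imath}=(\Omega G)^{\bar\imath}$, and $u_i/G^i=\Lambda^{s-i}\Omega^i$ for $i<s$. Also $\|\psi\|=\deg\psi_0=s\epsilon$. By Lemma 4, this is the stated solution. The same construction applies to every codeword, so no codeword is closer to $r$ than $1/s$ times the least degree of a solution.

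**(b)** The vectors with $\|\psi\|\le N$ have at least $\sum_{t=0}^\ell(N+t\kappa+1)$ free coefficients. Membership in $M$ imposes $n\sum_{i=0}^\ell\bar\imath=n\big(s(\ell+1)-\binom{s+1}2\big)$ homogeneous linear conditions. The difference is $(\ell+1)(N-s\tau_{\rm Pow})+1>0$. The limit follows directly from the formula for $\tau_{\rm Pow}$.

**(c)** Define $\psi'(Q)=\psi(Q(x,y-f))$. Then $\psi'\big((y-(R-f))^i\big)=u_i$, so $\psi\mapsto\psi'$ is a bijection $M(r)\to M(e)$. Since $\deg f\le\kappa$, neither this map nor its inverse increases the norm. It fixes $\psi_0$ and subtracts $f$ from $\psi_1/\psi_0$. So it matches least solutions with least solutions and shifts the output by $-f$.

**(d)** By (c), assume $f=0$. Put $\Upsilon=G/\Lambda$. For $\psi\in M$, Lemma 5 gives
$$\Upsilon^{\bar t}\mid\psi_t,\qquad (x-\alpha_j)^{\bar\imath}\mid\psi\big(y^t(y-e_j)^i\big)\quad(j\in\mathcal E,\ t+i\le\ell).\tag{2}$$
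Let $\psi$ be a least solution, so that $\|\psi\|\le s\epsilon$. Let $t$ be the largest index in $\{0,\dots,s\}$ with $\psi_t\neq0$. Then $\psi(y^t(y-e_j)^{s-t})=(-e_j)^{s-t}\psi_t$, so (2) gives
$$\Upsilon^t\Lambda^{s-t}\mid\psi_t .$$
If $t=0$, then $\psi_0=\Lambda^s$ and $\psi_1=0$, so the output is correct. If $t\ge1$, comparing degrees gives $t(n-\epsilon)+(s-t)\epsilon\le s\epsilon+t\kappa$, that is, $\epsilon\ge d/2$.

**(e)** We quote the following result [8, 9]. Given a nonsingular $m\times m$ polynomial matrix of degree $D$, one can compute a reduced basis of its row module in $\tilde O(m^\omega D)$ operations. Here *reduced* means that $\deg\sum p_ib_i=\max(\deg p_i+\deg b_i)$ for all polynomials $p_i$.

An equation of (K) with $t\kappa\ge sn$ can always be met by reducing modulo $G^s$, so we may assume $\ell\kappa<sn$. By (1), $M$ has a triangular basis with $(i,t)$ entry $\binom tiR^{t-i}G^{\bar\imath}$ for $t\ge i$. Reduce the off-diagonal entries modulo $G^s$. The rows stay in $M$ and the determinant is unchanged, so they still form a basis. This matrix takes $O(s\ell)$ multiplications modulo $G^s$ to compute.

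Scaling column $t$ by $x^{(\ell-t)\kappa}$ gives a matrix of degree at most $2sn$. So within the stated cost we obtain a basis $(b_i)$ of $M$ that is reduced for $\|\cdot\|$. If $\psi=\sum p_ib_i$ is a solution, then some $i$ has
$$\deg (p_ib_{i,0})\ge\deg\psi_0=\|\psi\|\ge\deg p_i+\|b_i\|.$$
Up to a scalar, this $b_i$ is a solution of degree at most $\|\psi\|$. A least solution can therefore be read off the basis. ∎

## 4. Proof of Theorem 2

We show that, on failure, the short vectors span a space that can be determined without looking at $h$ of the error values. That space then confines each of those values to a small set.

Assume $f=0$ and $\epsilon\le\tau-\ell h$. Put $w_t=\bar t\,(n-\tau)-t\kappa$ for $1\le t\le\ell$. The definition of $\tau$ is equivalent to
$$\sum_{t=1}^\ell w_t=\tau\binom{s+1}2 .$$
The ratio $w_t/\bar t=n-\tau-\kappa\max(1,t/s)$ is nonincreasing. For $t\le s$ it is constant and nonnegative, because $n-\tau\ge\frac\kappa2\left(\frac s\ell+\frac\ell s\right)\ge\kappa$. Let $L$ be the largest $t\le\ell$ with $w_t\ge0$. Then
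$$s\le L\le\ell,\qquad\sum_{t=1}^Lw_t\ge\tau\binom{s+1}2.\tag{3}$$

From now on, vectors $\phi=(\phi_1,\dots,\phi_L)$ have only the coordinates $1,\dots,L$. They act as functionals on the span of $y,\dots,y^L$, and $\|\phi\|=\max_t(\deg\phi_t-t\kappa)$.

For $S\subseteq\mathcal E$, let $\mathcal N_S$ be the module of those $\phi\in\mathbb F[x]^L$ with
$$\Upsilon^{\bar t}\mid\phi_t\quad(1\le t\le L),\qquad (x-\alpha_j)^{\bar\imath}\mid\phi\big(y(y-e_j)^i\big)\quad(j\in\mathcal E\setminus S,\ 0\le i<L).$$
It does not depend on the values $e_j$ with $j\in S$.

The proof of (d) shows that, on failure, some least solution has $(\psi_1,\dots,\psi_s)\ne0$. Truncating it and using (2), we get:
$$\text{on failure, }\mathcal N_\emptyset\text{ contains a nonzero vector of norm at most }s\epsilon.\tag{4}$$

### A nonzero minor

The first lemma holds in every characteristic. Intervals are intervals of integers.

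**Lemma 6.** For every nonempty $T\subseteq[1,L]$ there is $I\subseteq[0,L-1]$ with $|I|=|T|$ such that:

1. the coefficients of $y^t$ in $y(y-1)^i$, for $t\in T$ and $i\in I$, form a nonsingular matrix over $\mathbb F$;
2. $\sum_{t\in T}w_t\ge\tau\sum_{i\in I}(s-\bar\imath)$.

*Proof.* Scan $i=L-1,\dots,0$. Put $i$ in $I$ if the coefficient vector of $y(y-1)^i$, restricted to $T$, is independent of those already chosen. These $L$ polynomials span the same space as $y,\dots,y^L$, so $|I|=|T|$ and the first claim holds.

Let $c_m$ be the minimum of $|T\cap U|$ over intervals $U\subseteq[1,L]$ with $m$ elements. The polynomials $y(y-1)^i$ with $m\le i<L$ span a space of dimension $L-m$. No nonzero multiple of $(y-1)^m$ has all its exponents in such a $U$. So this space projects bijectively onto the $L-m$ coordinates outside $U$. Hence $I$ has at least $|T\setminus U|$ elements that are at least $m$, and so at most $c_m$ elements below $m$. Summing over $m=1,\dots,s$ gives
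$$\sum_{i\in I}(s-\bar\imath)\le c_1+\dots+c_s.\tag{5}$$

Write $c_1+\dots+c_m=A_m\binom{m+1}2$, with $A_0=0$. Splitting an interval shows that $c_m\ge c_a+c_{m-a}$. Summing over $0<a<m$ gives $c_m\ge mA_{m-1}$, so $A_m$ is nondecreasing. Therefore, for $s\le m\le L$,
$$\sum_{t\in T,\ t\le m}\bar t=\sum_{a=1}^s\big|T\cap[a,m]\big|\ \ge\sum_{a=m-s+1}^mc_a\ \ge\ A_m\sum_{a=m-s+1}^ma\ \ge\ A_s\sum_{t=1}^m\bar t .$$
By the properties of $w_t/\bar t$, the sequence $(w_t)_{t\le L}$ is a nonnegative combination of the sequences $(\bar t\,\mathbf 1_{t\le m})$ with $s\le m\le L$. With (3), this gives
$$\sum_{t\in T}w_t\ge A_s\sum_{t=1}^Lw_t\ge\tau(c_1+\dots+c_s).$$
Now apply (5). ∎

### A short basis forces exceptional error values

**Lemma 7.** For each nonzero subspace $V\subseteq\mathbb F(x)^L$ and each $j\in\mathcal E$, there is a set $B_j(V)\subseteq\mathbb F$ of size at most $\ell^2/4$, defined without reference to the error values, with the following property. Suppose that $V$ has a basis $\phi^1,\dots,\phi^\rho\in\mathcal N_\emptyset$ with
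$$\|\phi^m\|\le s\epsilon+(m-1)sh\qquad(1\le m\le\rho).$$
Then $e_j\in B_j(V)$ for at least $h$ positions $j\in\mathcal E$.

*Proof.* Let $(v^t)_{t\in T}$ be the reduced echelon basis of $V$. Thus $v^t$ is zero in the coordinates below $t$, and the columns indexed by $T$ form the identity matrix. Take $I$ from Lemma 6 and put
$$P(z)=\det\Big(v^t\big(y(y-z)^i\big)\Big)_{t\in T,\,i\in I}\in\mathbb F(x)[z].$$
The $(t,i)$ entry has $z$-degree at most $i-t+1$. Its coefficient of $z^{i-t+1}$ is the coefficient of $y^t$ in $y(y-1)^i$. By Lemma 6, $P$ therefore has leading coefficient in $\mathbb F^*$ and degree
$$b=\sum_{i\in I}i-\sum_{t\in T}(t-1)\le\rho(L-\rho)\le\ell^2/4,\qquad\rho=\dim V.$$

Let $B_j(V)$ be the set of $z\in\mathbb F$ for which the rational function $P(z)\in\mathbb F(x)$ vanishes at $x=\alpha_j$. It has at most $b$ elements. Otherwise Lagrange interpolation in $z$ would express the leading coefficient as an $\mathbb F$-linear combination of functions vanishing at $\alpha_j$.

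Now take a basis as in the statement, and let $\Delta\in\mathbb F[x]\setminus\{0\}$ be its minor on the columns $T$. Changing basis gives
$$\det\Big(\phi^m\big(y(y-z)^i\big)\Big)_{m\le\rho,\,i\in I}=\Delta\,P(z).$$
Put $\mu=\sum_{t\in T}\bar t$ and $\sigma=\sum_{i\in I}\bar\imath\le\rho s$. The definition of $\mathcal N_\emptyset$ gives $\Upsilon^\mu\mid\Delta$, and $(x-\alpha_j)^\sigma\mid\Delta\,P(e_j)$ for $j\in\mathcal E$. So $(x-\alpha_j)^\sigma\mid\Delta$ whenever $e_j\notin B_j(V)$.

Suppose that $e_j\in B_j(V)$ for fewer than $h$ positions. Then
$$(n-\epsilon)\mu+\epsilon\sigma-h\rho s\ <\ \deg\Delta\ \le\ \rho s\epsilon+sh\binom\rho2+\kappa\sum_{t\in T}t .$$
This rearranges to
$$(\tau-\epsilon)\mu+\Big(\sum_{t\in T}w_t-\epsilon\sum_{i\in I}(s-\bar\imath)\Big)<sh\binom{\rho+1}2 .$$
The large bracket is nonnegative by Lemma 6. Also $\mu\ge\frac s\ell\binom{\rho+1}2$, because $\bar t\ge st/\ell$. Hence $\tau-\epsilon<\ell h$, contrary to our assumption. ∎

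### The union bound

Let $V_i^S$ be the $\mathbb F(x)$-span of the vectors in $\mathcal N_S$ of norm at most $s\epsilon+ish$, and write $V_i=V_i^\emptyset$. Multiplication by $\prod_{j\in S}(x-\alpha_j)^s$ maps $\mathcal N_S$ into $\mathcal N_\emptyset$. So
$$V_i\subseteq V_i^S\subseteq V_{i+1}\qquad\text{whenever }|S|=h.\tag{6}$$

Suppose that the decoder fails. Then $V_0\ne0$ by (4). Let $i$ be the first index with $V_i=V_{i+1}$. The dimensions increase strictly until then, so $i<L\le\ell$.

Extending bases successively along $V_0\subsetneq\dots\subsetneq V_i$ gives a basis of $V_i$ as in Lemma 7. Hence there is a set $S\subseteq\mathcal E$ of size $h$ with $e_j\in B_j(V_i)$ for all $j\in S$. By (6), $V_i=V_i^S$. Thus failure implies, for some $0\le i<\ell$ and some $S$ of size $h$, the event
$$V_i^S\neq0\quad\text{and}\quad e_j\in B_j(V_i^S)\ \text{ for all }j\in S.$$

For fixed $i$ and $S$, the space $V_i^S$ depends only on the error values outside $S$. Conditioning on those values shows that the event has probability at most $\big(\ell^2/(4(q-1))\big)^h$. There are $\ell\binom\epsilon h$ pairs $(i,S)$, which proves the first bound. The second follows from $\epsilon<n\le q$. ∎

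### Proof of Corollary 3

We use the choice of $s$ from [5, 6]. It satisfies $s\le\ell$ and $\ell\sqrt{\kappa/n}<s\le\ell\sqrt{\kappa/n}+1$. Hence
$$n-\tau\le\frac{(\ell\sqrt{\kappa/n}+2)\,n}{2(\ell+1)}+\frac{\sqrt{n\kappa}}2\le\sqrt{n\kappa}+\frac n\ell ,$$
so $\tau\ge J-n/\ell$.

For the first claim, apply Theorem 2 with $h=\lfloor\delta n/(2\ell)\rfloor$, which is positive for large $n$, and use Theorem 1(e). For the second, take $h=\ell^2$ and use $h!\ge(h/2.72)^h$. ∎

**Related ideas.** As I recall it, short vectors in a dual interpolation lattice are used for decoding, without multiplicities, in [10]. Using a gap between successive minima to single out a stable subspace is the idea behind the Grauert–Mülich theorem on vector bundles. The greedy choice in Lemma 6 is modelled on the order sequences of Stöhr and Voloch [11]. None of these results is used above.
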